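\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}

\title[The equation $f(x)=g(y)$: a short proof]
{A short proof of the Hajdu-Tijdeman theorem on the equation $f(x)=g(y)$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Let $f$ and $g$ be polynomials over $\Q$, the roots of $f$ being simple and rational. Hajdu and Tijdeman found strong restrictions on the degrees of $f$ and $g$ when $f(x)=g(y)$ has infinitely many rational solutions with a bounded denominator. Their proof uses the Bilu-Tichy classification, a criterion of Davenport, Lewis and Schinzel, and computer algebra. We derive their theorem directly from Siegel's theorem on integral points, with none of these tools. The proof consists of an extraction of roots at infinity, a count of ramification points, and a trigonometric identity.
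\end{abstract}

\maketitle

\section{Introduction}

Let $f$ and $g$ be non-constant polynomials with rational coefficients. We consider the equation
\begin{equation}
\label{maineq}
f(x)=g(y)
\end{equation}
when $f$ has only simple rational roots, that is,
\begin{equation}
\label{fx}
f(x)=a_0(x-a_1)\cdots(x-a_k)
\end{equation}
with pairwise different $a_1,\dots,a_k\in\Q$. A set of rational solutions $(x,y)$ has a bounded denominator if it is contained in $\Delta^{-1}\Z^2$ for some positive integer $\Delta$.

Starting from the theorem of Siegel \cite{sie}, we give a short proof of the main result of Hajdu and Tijdeman \cite[Theorem 1.1]{ht}.

\begin{theorem}
\label{main}
Let $f,g\in\Q[x]$ be non-constant, with $f$ of the form \eqref{fx}, and assume that \eqref{maineq} has infinitely many rational solutions with a bounded denominator.

Then $\deg(f)=ms$ and $\deg(g)=ns$ for some positive integers $m,n,s$ with $m\in\{1,2,3,4,6\}$ or $n\in\{1,2\}$.

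If, in addition, the roots of $g$ are simple and rational and $\deg(f)\leq\deg(g)$, then this holds with $m\in\{1,2\}$.
\end{theorem}

We prove the first statement in Section \ref{sectwo} and the second in Section \ref{secboth}. As in \cite{ht}, the numbers $m,n,s$ will be the degrees of polynomials $F,G,\varphi\in\Q[x]$ such that $f=\varphi(F)$, $g=\varphi(G)$ and $F(x)=G(y)$ has infinitely many solutions with a bounded denominator.

\vskip.2cm

The following two examples are built on the pattern of Examples 1.1 and 1.3 of \cite{ht}.

\vskip.2cm

\noindent
{\bf Example 1.1.} The value $m=2$ is needed in the second statement. For
$$
f(x)=(x-12)(x+12),\ \ \ g(y)=(y-1)(y-9)(y-16)
$$
all pairs $(x,y)=(X^3-13X,X^2)$ with $X\in\Z$ solve \eqref{maineq}.

\vskip.2cm

\noindent
{\bf Example 1.2.} The second statement fails without the condition on the roots of $g$. For
$$
f(x)=(x-2)(x-11)(x+13),\ \ \ g(y)=343y^4-1372y^2+972
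$$
all pairs $(x,y)=(7X^4-28X^2+14,X^3-3X)$ with $X\in\Z$ solve \eqref{maineq}. Here $f$ and $g$ have the same two critical values (values at the roots of the derivative), namely $972$ and $-400$. Our proof rests on this phenomenon.

\vskip.2cm

Section \ref{ho} describes earlier work and the origin of the ideas we use. In Section \ref{secsie} we construct $F$, $G$ and $\varphi$. In Section \ref{seccrit} we show that $F$ has just two critical values if $m,n\geq 3$. In Section \ref{sectwo} we deduce that $\cos(2\pi/m)$ is then rational. In Section \ref{secboth} we see that $\sin(2\pi/m)/\sin(2\pi/n)$ would be rational too if the roots of $g$ were simple and rational. Some concluding remarks are collected in Section \ref{secconc}.

\section{Historical overview}
\label{ho}

We mention only the work closest to the present proof. A broad survey is given in \cite[Section 2]{ht}.

\subsection{Both $f$ and $g$ are arbitrary.}
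In 1961 Davenport, Lewis and Schinzel \cite{dls} derived from Siegel's theorem a finiteness criterion for \eqref{maineq} in terms of the critical values of $f$ and $g$. Fried \cite{fri} related the problem to Ritt's theory of polynomial decomposition \cite{ritt}. In 2000 Bilu and Tichy \cite{bt} showed that every equation \eqref{maineq} with infinitely many solutions with a bounded denominator comes from one of five kinds of standard pairs. Besides Siegel's theorem, their proof requires an extension of Ritt's second theorem and Bilu's classification \cite{bilu} of the quadratic factors of $f(x)-g(y)$. Kreso and Tichy \cite{kt} applied the result of \cite{bt} to polynomials with few coincidences among their critical values.

\subsection{The roots of $f$ are simple and rational.}
Beukers, Shorey and Tijdeman \cite{bst} treated equal products of terms of two arithmetic progressions. For arbitrary $g$, Kulkarni and Sury \cite{ks} dealt with the case where the roots of $f$ are consecutive integers.

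Hajdu and Tijdeman \cite{ht} proved Theorem \ref{main} by going through the five kinds of standard pairs. For the two kinds which involve Dickson polynomials they first bound the degree by $12$, and then remove the degrees $5,8,10,12$ by factorizations over quadratic fields, computed with Magma. For the second statement they exclude $(m,n)=(3,4)$ by means of \cite{dls}, a Maple calculation and the parametrization of a conic, and $(m,n)=(4,6)$ by a separate argument. We know of no other earlier proof.

\subsection{Sources of the present method.}
The individual techniques below are classical. Taking polynomial parts of $f^{1/s}$ and $g^{1/s}$ is the device of Runge's method \cite{run}; for its use on \eqref{maineq} see Tengely \cite{ten}. The relation between pole orders and degrees in Lemma \ref{lemred} is standard, and a recent account is in Shin \cite{shin}. That a factor $F(x)-G(y)$ of $f(x)-g(y)$ yields a common outer polynomial $\varphi$ goes back to Fried and MacRae \cite{fm}. Counting ramification above critical values, and recognizing Chebyshev polynomials by their two critical values, are familiar from proofs of Ritt's second theorem, cf. \cite{ritt}, \cite{fri} and the appendix of Zieve and M\"uller \cite{zm}. The use of Rolle's theorem to see that the critical points of $F$ are simple is taken from \cite[Lemma 3.1]{ht}. We prove whatever we need of these facts.

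Three observations make the proof short. Over $\Q$ the points at infinity are real, and this removes the problem of quadratic factors. Simple critical points, if used from the outset, reduce the ramification analysis to two inequalities. Finally, one trigonometric lemma yields both statements of the theorem.

\section{Siegel's theorem and reduced pairs}
\label{secsie}

Let $P(x,y)$ be irreducible over $\C$. By the curve of $P$ we mean the compact Riemann surface $\Gamma$ of the equation $P(x,y)=0$, on which $x$ and $y$ are meromorphic functions. Their poles are the points at infinity. The other points of $\Gamma$ are called finite, and $(x,y)$ maps them onto the set of zeros of $P$ in $\C^2$. The following is the only result we use beyond textbook facts on algebraic curves.

\begin{theorem}[Siegel \cite{sie}]
\label{siegel}
Let $P\in\Q[x,y]$ be irreducible over $\C$. If $P(x,y)=0$ has infinitely many rational solutions with a bounded denominator, then the curve of $P$ has genus $0$ and at most two points at infinity.
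\end{theorem}

Let $F,G$ be polynomials of positive degrees $m,n$. We call $(F,G)$ a {\it reduced pair} if $\gcd(m,n)\leq 2$, the polynomial $F(x)-G(y)$ is irreducible over $\C$, and its curve has genus $0$ and exactly $\gcd(m,n)$ points at infinity. This notion is symmetric in $F$ and $G$.

\begin{lemma}
\label{lemred}
Under the assumptions of Theorem \ref{main} there are $\varphi,F,G\in\Q[x]$ such that $(F,G)$ is a reduced pair, $F(x)=G(y)$ has infinitely many rational solutions with a bounded denominator, and
$$
f=\varphi(F),\ \ \ g=\varphi(G),\ \ \ F\mid f,\ \ \ G\mid g.
$$
\end{lemma}

\begin{proof}
Some factor $P$ of $f(x)-g(y)$, irreducible in $\Q[x,y]$, vanishes at infinitely many of the given solutions. It is irreducible over $\C$, for otherwise its rational zeros would be among the finitely many common zeros of two coprime conjugate factors. So Theorem \ref{siegel} applies to its curve $\Gamma$.

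Write $\deg(f)=d\mu$, $\deg(g)=d\nu$ with $\gcd(\mu,\nu)=1$, and let $b_0$ be the leading coefficient of $g$. Since $f(x)=g(y)$ on $\Gamma$, the functions $x,y$ are both non-constant, and $\mu\,{\rm ord}(x)=\nu\,{\rm ord}(y)$ at each point at infinity. At such a point, therefore, $y$ has a pole of order at least $\mu$, and $x^\mu/y^\nu$ takes a value $\lambda$ with $a_0\lambda^d=b_0$. Let $\Lambda$ be the set of these values and put $r=|\Lambda|\leq 2$.

The solutions give infinitely many points of the compact surface $\Gamma$. As their denominators are bounded, they can accumulate only at infinity. Hence some $\lambda\in\Lambda$ is real. Since $P$ has real coefficients, $\Lambda$ is stable under complex conjugation, so a second element of $\Lambda$ must be real as well. Thus either $\Lambda=\{\lambda\}$, or $\Lambda=\{\lambda,-\lambda\}$ and $d$ is even. Put
$$
m=r\mu,\ \ \ n=r\nu,\ \ \ s=d/r.
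$$
Then $x^m/y^n$ has the same value $\lambda^r$ at every point at infinity.

Choose $\alpha\in\C$ with $\alpha^s=a_0$ and put $\beta=\alpha\lambda^r$, so that $\beta^s=b_0$. For large $|x|$ and $|y|$ there are convergent Laurent series in descending powers,
$$
u(x)=\alpha x^m+\cdots,\ \ \ v(y)=\beta y^n+\cdots,\ \ \ \text{with}\ \ u^s=f,\ \ v^s=g.
$$
Let $F$ and $G$ be their polynomial parts. Near each point at infinity of $\Gamma$ the quotient $u(x)/v(y)$ is an $s$-th root of unity and tends to $\alpha\lambda^r/\beta=1$. So $u(x)=v(y)$ there, and $F(x)-G(y)$ tends to $0$. Hence $F(x)-G(y)$ is holomorphic on all of $\Gamma$ and has a zero. It therefore vanishes on $\Gamma$, which means that $P$ divides $F(x)-G(y)$ in $\C[x,y]$.

Let $r'\geq r$ be the number of points at infinity. The function $y$ has degree $\deg_x(P)$ on $\Gamma$, so counting its poles gives
$$
m\geq\deg_x(P)\geq r'\mu\geq r\mu=m.
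$$
Thus $r'=r=\gcd(m,n)$ and $\deg_x(P)=m$. Comparing the coefficients of $x^m$, we see that $F(x)-G(y)$ is a constant multiple of $P$. So $(F,G)$ is a reduced pair. After applying the same linear polynomial to $F$ and $G$ we may assume that $P=F(x)-G(y)$ and $F(a_1)=0$. Then $G(y)=-P(a_1,y)$ and $F(x)=P(x,0)+G(0)$ have rational coefficients.

Finally, expand $f=\sum_j f_jF^j$ with $f_j\in\Q[x]$, $\deg(f_j)<m$. The polynomial $\sum_j f_j(x)G(y)^j-g(y)$ is divisible by $P$ and has degree less than $m$ in $x$, so it is zero. Hence $g=\varphi(G)$ with $\varphi(z)=\sum_j f_j(0)z^j$. On $\Gamma$ we get $f(x)=\varphi(G(y))=\varphi(F(x))$, whence $f=\varphi(F)$. As $\varphi(0)=f(a_1)=0$, we have $F\mid f$ and $G\mid g$.
\end{proof}

\section{The critical values of a reduced pair}
\label{seccrit}

Let $F$ be a real polynomial of degree $m\geq 3$ with only simple real roots. By Rolle's theorem $F'$ has $m-1$ simple roots $\xi_1<\dots<\xi_{m-1}$, one between any two neighbouring roots of $F$. The numbers $F(\xi_i)$ alternate in sign. In particular, $F$ has a positive and a negative critical value.

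\begin{lemma}
\label{lemcrit}
Let $(F,G)$ be a reduced pair of real polynomials of degrees $m,n\geq 3$, and suppose that the roots of $F$ are simple and real. Then $F$ has exactly two critical values, and both are critical values of $G$.
\end{lemma}

\begin{proof}
Put $r=\gcd(m,n)$. For $c\in\C$ let $N(c)$ be the number of distinct complex roots of odd multiplicity of $G-c$, and put $N_i=N(F(\xi_i))$. Note that $N(c)\equiv n\pmod 2$.

Let $\eta$ be a root of $G-F(\xi_i)$ of odd multiplicity $e$. At a point of the curve above $(\xi_i,\eta)$ we have $2\,{\rm ord}(x-\xi_i)=e\,{\rm ord}(y-\eta)$, so the function $y$ is ramified there. This function has degree $m$ and the curve has genus $0$. By the Riemann-Hurwitz formula its total ramification is $2m-2$, of which the $r$ poles account for $m-r$. Therefore
\begin{equation}
\label{upper}
N_1+\dots+N_{m-1}\leq m+r-2.
\end{equation}
On the other hand, $G-c$ is divisible by the square of a polynomial of degree $(n-N(c))/2$. These polynomials divide $G'$, and they are coprime for different $c$. So their degrees add up to at most $n-1$, and for distinct $c_1,\dots,c_t$ we get
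\begin{equation}
\label{lower}
N(c_1)+\dots+N(c_t)\geq (t-2)n+2.
\end{equation}

\vskip.1cm

\noindent
{\bf Case $n$ odd.} Here $r=1$ and all $N_i\geq 1$. By \eqref{upper}, all $N_i$ equal $1$.

\vskip.1cm

\noindent
{\bf Case $n$ even.} Here $m\equiv r\pmod 2$. By \eqref{lower} with $t=2$, at most one $c$ has $N(c)=0$. For such a $c$ the polynomial $G-c$ is a square over $\C$. Since $F(x)-G(y)$ is irreducible, $F-c$ is not a square, so it has fewer than $m/2$ double roots. Hence at most $(m-r)/2$ of the $N_i$ vanish, and at least $(m+r-2)/2$ of them are $\geq 2$. By \eqref{upper}, exactly $(m+r-2)/2$ of them equal $2$, and the remaining $(m-r)/2>0$ vanish.

\vskip.1cm

In both cases $N_i\leq 2<n$, so that $G-F(\xi_i)$ has a multiple root for every $i$. If $F$ had more than two critical values, then in both cases we could select three of them with $N(c_1)+N(c_2)+N(c_3)\leq 4$. But by \eqref{lower} this sum is at least $n+2\geq 5$.
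\end{proof}

\section{Polynomials with two critical values}
\label{sectwo}

We now use that all the roots are rational.

\begin{lemma}
\label{lemtwo}
Let $F\in\Q[x]$ have degree $m\geq 3$, only simple rational roots, and exactly two critical values $c_1,c_2$. Then $m\in\{3,4,6\}$, and
$$
\sqrt{-c_1c_2}\,\sin(2\pi/m)
$$
is a non-zero rational number.
\end{lemma}

\begin{proof}
As noted at the beginning of Section \ref{seccrit}, $c_1c_2<0$ and the roots of $F'$ are simple. Each of them is a double root of $(F-c_1)(F-c_2)$. Hence
\begin{equation}
\label{ode}
m^2(F-c_1)(F-c_2)=q\cdot (F')^2
\end{equation}
with a monic real quadratic polynomial $q$. Fix a root $x_0$ of $F$. By \eqref{ode}, $q(x_0)<0$. So there are real numbers $a,b,\theta_0$ such that
$$
q(x)=(x-a)^2-b^2,\ \ \ x_0=a+b\cos\theta_0,\ \ \ b\sin\theta_0\neq 0.
$$
Put $c=(c_1+c_2)/2$. Differentiating \eqref{ode} and dividing by $2F'$, we find
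$$
m^2(F-c)=(x-a)F'+qF''.
$$
This says that $\Phi(\theta)=F(a+b\cos\theta)-c$ satisfies $\Phi''=-m^2\Phi$. Thus $\Phi$ has period $\omega=2\pi/m$, and all the numbers
$$
x_j=a+b\cos(\theta_0+j\omega)\ \ \ (j\in\Z)
$$
are roots of $F$. They are therefore rational, and so is $a=(x_1+\dots+x_m)/m$. The addition formula for the cosine gives
\begin{align}
\label{cos}
x_{j-1}+x_{j+1}-2a&=2(x_j-a)\cos\omega,\\
\label{sin}
x_{-1}-x_1&=2b\sin\theta_0\sin\omega\neq 0.
\end{align}
By \eqref{sin} some $x_j$ differs from $a$, so by \eqref{cos} the algebraic integer $2\cos\omega=e^{i\omega}+e^{-i\omega}$ is rational. As it lies in $[-1,2)$, it is $-1$, $0$ or $1$. Hence $m\in\{3,4,6\}$.

At $x=x_0$, equation \eqref{ode} reads $-m^2c_1c_2=(b\sin\theta_0)^2F'(x_0)^2$. Together with \eqref{sin} this yields
$$
2m\sqrt{-c_1c_2}\,\sin\omega=|(x_{-1}-x_1)F'(x_0)|,
$$
which is rational and not zero.
\end{proof}

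\begin{proof}[Proof of the first statement of Theorem \ref{main}]
Take $F,G,\varphi$ from Lemma \ref{lemred} and let $m,n,s$ be their degrees. Then $\deg(f)=ms$ and $\deg(g)=ns$. Since $F\mid f$, the roots of $F$ are simple and rational. If $m\leq 2$ or $n\leq 2$, there is nothing to prove. Otherwise $F$ has exactly two critical values by Lemma \ref{lemcrit}, and $m\in\{3,4,6\}$ by Lemma \ref{lemtwo}.
\end{proof}

\section{The roots of both $f$ and $g$ are simple and rational}
\label{secboth}

In this case the two preceding lemmas apply to $G$ as well as to $F$.

\begin{proof}[Proof of the second statement of Theorem \ref{main}]
We keep the notation of the previous proof. Now $m\leq n$, and the roots of $G$ are simple and rational because $G\mid g$. Suppose that $m\geq 3$. By Lemma \ref{lemcrit}, applied to $(F,G)$ and to $(G,F)$, the polynomials $F$ and $G$ have the same two critical values. Lemma \ref{lemtwo}, applied to each of them, shows that $m,n\in\{3,4,6\}$ and
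$$
\frac{\sin(2\pi/m)}{\sin(2\pi/n)}\in\Q.
$$
Since $\gcd(m,n)\leq 2$, the pair $(m,n)$ is $(3,4)$ or $(4,6)$. The quotient is then $\sqrt3/2$ or $2/\sqrt3$, a contradiction. Hence $m\in\{1,2\}$.
\end{proof}

\section{Conclusions and open problems}
\label{secconc}

We have obtained Theorem \ref{main} from Siegel's theorem by three lemmas, without classifying the pairs $(F,G)$. Siegel's theorem also underlies the proof in \cite{ht}, through both \cite{bt} and \cite{dls}. Some input of this kind is to be expected, since Theorem \ref{main} implies, for instance, that \eqref{maineq} has only finitely many integral solutions for every quintic $f$ of the form \eqref{fx} and every cubic $g$. Like the original proof, ours gives no bound for the size of the solutions.

Lemma \ref{lemcrit} gives no information when $\min(m,n)\leq 2$. In that range the question which triples $(m,n,s)$ actually occur is tied to the Prouhet-Tarry-Escott problem. It is the subject of the two problems posed in \cite[Section 11]{ht}, which we do not address.

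\end{document}
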